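# Constant-Factor Approximation for Discrete Optimisation from Near-Unanimity and Width One

Claude

*Autonomous unpublished manuscript*

**Abstract**

The valued constraint languages over a finite domain that can be solved exactly in polynomial time have been classified by their weighted polymorphisms. No such classification is known for approximation within a constant factor. We show that two standard algebraic conditions, width one and a near-unanimity polymorphism, together guarantee a constant-factor approximation algorithm. To do so we construct, for every $N$, a random symmetric polymorphism of arity $N$ whose value changes with probability $O(1/N)$ when one argument is changed. It can be sampled in polynomial time and used to round the basic linear programming relaxation.

Near-unanimity is known to be necessary for cores containing equality. Hence we obtain a complete classification of constant-factor approximability for the finite-valued languages of width one that contain the Min-Cut function.

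## 1 Introduction

Many discrete optimisation problems ask for an assignment that minimises a sum of local costs. Fixing the permitted cost functions, which form a *valued constraint language*, gives a valued constraint satisfaction problem (VCSP). Cohen, Cooper, Creed, Jeavons and Živný [4] showed that its complexity is determined by the *weighted polymorphisms* of the language. Their programme has since been completed for exact optimisation: every language over a finite domain is either tractable or NP-hard [17, 14, 13, 3, 18].

For an NP-hard problem, the next question is whether it can be approximated within a constant factor. The answer is known on the Boolean domain [12]. For larger domains the classification problem has been studied in [16, 6, 7], and it remains open.

Two necessary conditions are known for cores containing equality. Dalmau, Krokhin and Manokaran [7] proved that constant-factor approximation is NP-hard unless there is a *near-unanimity* polymorphism. Under the Unique Games Conjecture, the basic linear programming relaxation must also have a finite integrality gap [10]. This happens exactly when there are *stable* probability distributions on the symmetric polymorphisms of each arity [7]. That criterion involves infinitely many distributions. It does not say when they exist, or how to sample from them.

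Positive results have been obtained for particular families. These include languages with lattice polymorphisms [16], languages with caterpillar duality and certain extensions [6], and the further examples in [7]. The general results are weaker. Given an instance in which all but an $\varepsilon$-fraction of the constraints can be satisfied, one can satisfy all but an $O(1/\log(1/\varepsilon))$-fraction if the language has *width one* [16, 6], and all but an $O(\varepsilon^{c})$-fraction, for some $c>0$, if it has a near-unanimity polymorphism [5]; see also [2]. A constant-factor approximation requires the bound $O(\varepsilon)$. For the related minimum-cost problem, near-unanimity is again necessary [9], and the conservative majority case has recently been classified [15].

In this paper we show that width one and near-unanimity together give the bound $O(\varepsilon)$, on every finite domain. Both conditions are decidable, so this gives an effective classification for finite-valued languages of width one containing the Min-Cut function. We do not obtain a classification of all languages; the case that remains is described in Section 8.

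The paper is organised as follows. Section 2 gives the definitions and the approximation theorem, and Section 3 states the algebraic result behind it. Section 4 constructs a special near-unanimity operation. Section 5 uses it to smooth a family of symmetric polymorphisms at one scale, and Section 6 shows that smoothing at all scales loses only a constant factor. Section 7 derives the algorithm and the classification.

## 2 Valued Constraints and Approximation

Let $D$ be a finite set. A **weighted relation** is a partial function $\varrho$ from $D^r$ to $\mathbb Q$; in this paper all its values are non-negative. A **valued constraint language** $\Gamma$ is a finite set of weighted relations. It is **finite-valued** if they are all total functions.

An instance of $\mathrm{VCSP}(\Gamma)$ is a multi-set of constraints, each applying a member of $\Gamma$ to a tuple of variables. An assignment is **feasible** if all the resulting values are defined, and its **cost** is their sum. For a finite set $\Sigma$ of ordinary relations, $\mathrm{MinCSP}(\Sigma)$ is the problem of minimising the number of violated constraints.

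**Definition 2.1.** *The language $\Gamma$ is **constant-factor approximable** if there is a constant $C$ and a randomised polynomial-time algorithm which, given a feasible instance, returns with probability at least $1/2$ a feasible assignment of cost at most $C$ times the optimum.*

With each $\varrho$ we associate the relation $\mathrm{Feas}(\varrho)$ on which it is defined and the relation $\mathrm{Zero}(\varrho)$ on which it is zero. We write $\Gamma^\circ$ for the set of all non-empty relations of these two kinds, for $\varrho\in\Gamma$.

A **polymorphism** of $\Sigma$ is an operation that preserves each of its relations when applied co-ordinatewise. The **core** of $\Sigma$ is its restriction to a smallest image of a unary polymorphism. Passing to the core does not change the optimum of any instance of $\mathrm{MinCSP}(\Sigma)$.

**Definition 2.2.** *An operation is **$d$-tolerant** if it returns $c$ whenever all but at most $d$ of its arguments equal $c$. A $1$-tolerant operation of arity at least $3$ is a **near-unanimity** operation.*

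**Definition 2.3.** *A set of relations $\Sigma$ has **width one** if there is a map $\tau$ from the non-empty subsets of $D$ to $D$ such that $(x_1,\dots,x_m)\mapsto\tau(\{x_1,\dots,x_m\})$ is a polymorphism of $\Sigma$ for every $m$.*

These are exactly the languages for which arc consistency decides satisfiability [11, 8]. Both properties pass from $\Sigma$ to its core.

**Example 2.4.** *The Min-Cut function $\varrho_=(x,y)$ is $0$ if $x=y$ and $1$ otherwise. The relation $\mathrm{Zero}(\varrho_=)$ is equality, which is preserved by every operation. Adding unary costs gives problems such as Multiway Cut.*

We can now state the main result.

**Theorem 2.5.** *If the core of $\Gamma^\circ$ has width one and a near-unanimity polymorphism, then $\Gamma$ is constant-factor approximable.*

## 3 Stable Symmetric Polymorphisms

Until the end of Section 6 we fix a core $\Sigma$ on $D$ that has width one and a near-unanimity polymorphism of arity $k+1$, where $k\ge2$. Let $\mathcal C$ be its clone of idempotent polymorphisms. The word *relation* will mean a non-empty relation invariant under $\mathcal C$. Projections and non-empty joins of relations are relations, and so is equality.

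We use two standard facts. First, composing $\tau$ with an automorphism gives $\tau(\{c\})=c$ for all $c$. The operations of Definition 2.3 then lie in $\mathcal C$, so

$$\big(\tau(\mathrm{pr}_1Q),\dots,\tau(\mathrm{pr}_mQ)\big)\in R\quad\text{for every $m$-ary relation $R$ and }\emptyset\ne Q\subseteq R. \tag{1}$$

Second, we have the following theorem.

**Lemma 3.1** (Baker and Pixley [1])**.** *A tuple belongs to a relation $R$ if and only if each of its projections onto at most $k$ co-ordinates belongs to the corresponding projection of $R$.*

A **position** is a vector $\mu\in\mathbb N^D$, viewed as a multi-set of values. We write $\|\cdot\|$ for the $\ell_1$-norm and $\mathrm{supp}\,\mu$ for the support. Positions $\mu_1,\dots,\mu_m$ **fit** a relation $R$ if they are the marginals of some $\lambda\in\mathbb N^R$.

**Definition 3.2.** *A **rounding** is a map $\varphi$ from non-zero positions to $D$ such that $(\varphi(\mu_1),\dots,\varphi(\mu_m))\in R$ whenever $\mu_1,\dots,\mu_m$ fit $R$.*

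A rounding restricted to the positions of norm $N$ is a symmetric polymorphism of arity $N$. By (1), the map $\mu\mapsto\tau(\mathrm{supp}\,\mu)$ is a rounding.

**Theorem 3.3.** *There is a constant $C$ such that, for every $N$, there is a random rounding $\varphi$ with*

$$\Pr[\varphi(\mu)\ne\varphi(\mu')]\le C\,\|\mu-\mu'\|/N$$

*for all positions $\mu,\mu'$ of norm $N$. Its table of values on these positions can be sampled in time polynomial in $N$.*

These distributions are stable in the sense of [7]. They can be viewed as weighted polymorphisms that hold up to a constant factor. Values of small multiplicity are the main obstacle to constructing them, because such values cannot simply be discarded.

**Example 3.4.** *Let $D=\{0,*,1\}$ be ordered by $0<*<1$. The relations $R=D^2\setminus\{(1,0)\}$ and $U=\{0,1\}$ are preserved by the minimum and the median. Let $\mu_i$ contain $i-1$ copies of $0$, one $*$, and $N-i$ copies of $1$. List the all-$1$ position, then $\mu_1,\dots,\mu_N$, and then the all-$0$ position. Consecutive positions in this list fit $R$, so every rounding takes the value $*$ at some $\mu_i$. Yet each $\mu_i$ is at distance $2$ from a position supported on $U$, where the value $*$ is forbidden.*

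We shall therefore construct a family of roundings indexed by a *time* $\theta$, and choose $\theta$ at random. Values of small multiplicity will matter only close to certain times, which we call *walls*. Each stage of the construction narrows the exceptional intervals around the walls by a constant factor. There are about $\log N$ stages, so a typical stage must leave the number of walls unchanged.

## 4 A Near-Unanimity Operation with Single Steps

Let $f\in\mathcal C$ be $n$-ary. Its $i$th **step** on the pair $(p,q)$ is

$$\big(f(p^{i},q^{n-i}),\ f(p^{i-1},q^{n-i+1})\big),$$

where exponents denote repetition. Taken for $i=n,\dots,1$, the steps form a path from $p$ to $q$. A pair is **proper** if its entries differ.

**Proposition 4.1.** *There is a set $\mathcal E$ of proper pairs, and an operation $S\in\mathcal C$ of some arity $n$, such that:*

1. *$S$ is $k$-tolerant;*
2. *every proper step of $S$, on any pair, belongs to $\mathcal E$;*
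3. *each $(p,q)\in\mathcal E$ has an index, called its **front**, such that for every other index $i$ the value $S(p^{i-1},z,q^{n-i})$ is independent of $z$.*

*Proof.* For an $m$-ary $g\in\mathcal C$, the *refinement* of $f$ at $i$ by $g$ replaces the $i$th variable by new variables $y_1,\dots,y_m$, and is given by

$$g\big(f(z_1,\dots,y_1,\dots,z_n),\ \dots,\ f(z_1,\dots,y_m,\dots,z_n)\big).$$

On any pair, this replaces the $i$th step of $f$ by the steps of $g$ on that step, and leaves the other steps unchanged. A refinement of a $d$-tolerant operation is $d$-tolerant.

For a set $\mathcal E$ of proper pairs, let $\mathcal O(\mathcal E)$ consist of the members of $\mathcal C$ that have exactly one proper step on each $e\in\mathcal E$. That step must be $e$ itself, so $\mathcal O(\mathcal E)$ is closed under refinement. Choose $\mathcal E$ maximal such that $\mathcal O=\mathcal O(\mathcal E)$ contains a near-unanimity operation $s$.

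Call a pair *resolvable* if some member of $\mathcal O$ has all its proper steps on that pair in $\mathcal E$. We first show that every pair is resolvable.

Suppose not. On an unresolvable pair, every member of $\mathcal O$ has an unresolvable step, since otherwise we could refine it at each index. Write $e\to e'$ if $e'$ is a step of some member of $\mathcal O$ on $e$. This relation is transitive, so we may choose an unresolvable $e=(p,q)$ such that $e'\to e$ for every unresolvable $e'$ with $e\to e'$. Refining $s$ at an unresolvable step on $e$, we obtain a near-unanimity operation $s'\in\mathcal O$ whose $j$th step on $e$ is $e$, for some $j$.

Put $g(x,z,y)=s'(x,\dots,x,z,y,\dots,y)$, with $z$ in place $j$. On any pair the path of $g$ is a subsequence of that of $s'$, so $g\in\mathcal O$. Moreover,

$$g(x,z,x)=x,\qquad g(p,p,q)=p,\qquad g(p,q,q)=q.$$

Now refine $g$ by $s$ at its first and last variables. The result is a near-unanimity operation: a single dissenting argument is removed by $s$ if it is a new variable, and by $g$ if it is $z$. It also has exactly one proper step on $e$. Since $e\notin\mathcal E$, this contradicts maximality.

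If $f\in\mathcal O$ is $d$-tolerant, then $s$ applied to copies of $f$ on consecutive blocks of variables belongs to $\mathcal O$ and is $(2d+1)$-tolerant. Hence $\mathcal O$ contains a $k$-tolerant operation. Take the pairs in turn, and refine each index by an operation that resolves its step on that pair. Steps already in $\mathcal E$ survive later refinements unchanged, so we obtain properties 1 and 2.

Finally, say that an index $i$ *leaks* for $e=(p,q)\in\mathcal E$ if the $i$th step on $e$ is not proper, but the value at $(p^{i-1},z,q^{n-i})$ depends on $z$. Refine a leaking index by $s$; this does not affect leaking at other indices. If the old step on $e$ was not proper, then no new index leaks for $e$, because all but one of the arguments of $s$ agree. Hence a new index that leaks has a proper step on strictly fewer members of $\mathcal E$ than the old index had. The process therefore terminates with no leaks, and gives property 3. □

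We fix $\mathcal E$, $S$ and $n$ from now on.

## 5 Smoothing at One Scale

A **family** is a map $\psi(\theta,\mu)$, for $\theta\in\mathbb Z$, such that each $\psi(\theta,\cdot)$ is a rounding. The distance between $(\theta,\mu)$ and $(\theta',\mu')$ is $|\theta-\theta'|+\|\mu-\mu'\|$.

Given a family $\psi$, a positive integer $u$ and an offset $\xi\in\{0,\dots,u-1\}$, we shall define a new family $\psi'$. Put $\Delta=20ku$. The **label** of $(\theta,\mu)$ is

$$\ell(\theta,\mu)=\big(\psi(\theta+\Delta,\mu),\dots,\psi(\theta+n\Delta,\mu)\big).$$

It will be useful to let labels and positions vary independently. A **site** is any triple $(\theta,\ell,\sigma)$ with $\theta\in\mathbb Z$, $\ell\in D^n$ and $\sigma$ a position, possibly zero. A list of sites is **compatible** with $R$ if they have the same time, their positions fit $R$, and for each $i$ the $i$th entries of their labels form a tuple of $R$.

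Compatibility is preserved by projection. It is also preserved when two relations are joined along a single co-ordinate carrying the same site, since two multi-sets of tuples with a common marginal can be matched up.

A **trimming** of $\sigma$ is a position $\sigma'\le\sigma$ with $\|\sigma-\sigma'\|\le3ku$.

**Definition 5.1.** *A site $(\theta,\ell,\sigma)$ with $\|\sigma\|>3ku$ is a **seed** in each of the following cases.*

1. *It is **anchored**, with value $S(\ell)$, if for all but at most one index $i$ we have $\psi(\theta+i\Delta,\sigma')=\ell_i$ for every trimming $\sigma'$ of $\sigma$.*
2. *It is **sheltered**, with value $c$, if there is a set $U\subseteq D$ with $\sigma(D\setminus U)\le3u$ such that $\psi(\theta+i\Delta,\sigma')=c$ for every index $i$ and every trimming $\sigma'$ of $\sigma$ supported in $U$.*

Sheltered sites ignore their values of small multiplicity. The next lemma shows that they can do so consistently.

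**Lemma 5.2.** *If a list of seeds is compatible with $R$, then their values form a tuple of $R$.*

*Proof.* By Lemma 3.1 we may assume that there are at most $k$ seeds. Let $\lambda\in\mathbb N^R$ have their positions as marginals. Delete from $\lambda$ every tuple whose entry at some sheltered co-ordinate lies outside the set $U$ for that co-ordinate. At most $3ku$ tuples are deleted, counted with multiplicity. Hence the new marginals $\sigma'_h$ are trimmings, and they still fit $R$.

At most $k$ indices are exceptional for some anchored seed. For such an index $i$, let $\mathbf r_i\in R$ consist of the $i$th entries of the labels. For any other index, let $\mathbf r_i=(\psi(\theta+i\Delta,\sigma'_h))_h\in R$.

At an anchored co-ordinate, the entries of $\mathbf r_1,\dots,\mathbf r_n$ form the label of that seed. At a sheltered co-ordinate, all but at most $k$ of them equal its value. Since $S$ is $k$-tolerant, $S(\mathbf r_1,\dots,\mathbf r_n)\in R$ is the tuple of values. □

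Applying the lemma to equality shows that a seed has only one value.

A *test* for a site $x$ is a relation $R$, together with seeds $y_1,\dots,y_m$, where $m\ge0$, such that $(x,y_1,\dots,y_m)$ is compatible with $R$. An element $g$ *passes* the test if $(g,c_1,\dots,c_m)\in R$, where the $c_h$ are the values of the seeds. Let $Z(x)$ be the set of elements that pass every test for $x$.

**Lemma 5.3.** *Each $Z(x)$ is non-empty, and $Z(x)=\{c\}$ if $x$ is a seed with value $c$. If $(x_1,\dots,x_m)$ is compatible with $R$, then $R\cap\prod_hZ(x_h)$ projects onto every $Z(x_h)$.*

*Proof.* Finitely many tests suffice to define $Z(x)$. Joining them along $x$ gives a single test $T_x$ that defines it. Projecting $x$ away and applying Lemma 5.2 shows that some element passes $T_x$. The claim about seeds follows by using equality as a test.

For the last claim, let $g\in Z(x_1)$. Join $R$ with $T_{x_2},\dots,T_{x_m}$ and project away $x_2,\dots,x_m$. The result is a test for $x_1$, which $g$ passes. The projected co-ordinates supply the required tuple. The other co-ordinates are treated in the same way. □

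The sets $Z(x)$ may vary arbitrarily with the position. We smooth them by the usual device of taking distance functions, while keeping the label fixed. For $g\in D$, $\ell\in D^n$ and real $\theta$, put

$$d_{g,\ell}(\theta,\mu)=\tfrac12\min\big\{|\theta'-\theta|+\|\sigma-\mu\| : \mathrm{supp}\,\sigma\subseteq\mathrm{supp}\,\mu,\ g\in Z(\theta',\ell,\sigma)\big\},$$

where the minimum of the empty set is $\infty$. Now define

$$Y(\theta,\mu)=\big\{g: d_{g,\ell(\theta,\mu)}(\theta,\mu)\le(\theta-\xi)\bmod u\big\},\qquad \psi'(\theta,\mu)=\tau\big(Y(\theta,\mu)\big).$$

The set $Y(\theta,\mu)$ is non-empty because it contains $Z(\theta,\ell(\theta,\mu),\mu)$.

**Lemma 5.4.** *The map $\psi'$ is a family. Suppose that every site $(\theta',\ell(\theta,\mu),\sigma)$ with $\mathrm{supp}\,\sigma\subseteq\mathrm{supp}\,\mu$ and $|\theta'-\theta|+\|\sigma-\mu\|<2u$ is a seed with value $c$. Then $\psi'(\theta,\mu)=c$.*

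*Proof.* Let $\mu_1,\dots,\mu_m$ be the marginals of $\lambda\in\mathbb N^R$, and let $g\in Y(\theta,\mu_1)$ be witnessed by $(\theta',\sigma_1)$. Since $\mathrm{supp}\,\sigma_1\subseteq\mathrm{supp}\,\mu_1$, we can change the first marginal to $\sigma_1$ by deleting or duplicating $\|\sigma_1-\mu_1\|$ tuples of $\lambda$. The resulting marginals satisfy $\mathrm{supp}\,\sigma_h\subseteq\mathrm{supp}\,\mu_h$ and $\|\sigma_h-\mu_h\|\le\|\sigma_1-\mu_1\|$.

Since $\psi$ is a family, the sites $(\theta',\ell(\theta,\mu_h),\sigma_h)$ are compatible with $R$. By Lemma 5.3, $g$ extends to a tuple in $R\cap\prod_hY(\theta,\mu_h)$. The same holds at every co-ordinate, so (1) shows that $\psi'$ is a family. Under the hypothesis of the second statement, $Y(\theta,\mu)=\{c\}$. □

**Definition 5.5.** *Let $B\subseteq\mathbb R$ be locally finite. A family $\psi$ is **$\rho$-regular** at $\nu$ with **walls** $B$ if $\psi(\theta',\nu')=\psi(\theta,\nu)$ whenever $\mathrm{supp}\,\nu'=\mathrm{supp}\,\nu$ and*

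$$|\theta'-\theta|+\|\nu'-\nu\|<\min\big(\rho,\mathrm{dist}(\theta,B)\big).$$

Constants hidden by $O(\cdot)$ depend only on $\Sigma$ and $S$.

**Lemma 5.6.** *For each non-zero position $\nu$ there is a set $H(\nu)\subseteq\mathbb R$ with the following properties.*

1. *If $\mathrm{supp}\,\nu'=\mathrm{supp}\,\nu$, if $\ell(\theta',\nu')=\ell(\theta,\nu)$, and if $(\theta',\nu')$ is at distance less than $\min(u,\mathrm{dist}(\theta,H(\nu)))$ from $(\theta,\nu)$, then $\psi'(\theta',\nu')=\psi'(\theta,\nu)$.*
2. *Every interval of length $2u$ contains $O(1)$ points of $H(\nu)$.*
3. *If $\xi$ is uniformly random, then $H(\nu)$ meets any fixed interval of radius $\rho\ge1$ with probability $O(\rho/u)$.*

*Proof.* Put $\theta_m=\xi+mu$, for $m\in\mathbb Z$. When $d_{g,\ell}$ is finite, it is $\frac12$-Lipschitz in time, and also among positions with the same support. Hence the function $\theta\mapsto d_{g,\ell}(\theta,\nu)-(\theta-\theta_m)$ decreases at rate at least $\frac12$, and has a unique zero $b_{m,g,\ell}(\nu)\ge\theta_m$. This zero moves by at most $\|\nu'-\nu\|$ when $\nu$ is replaced by $\nu'$.

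Let $H(\nu)$ consist of the points $\theta_m$, together with those zeros that satisfy $b_{m,g,\ell}(\nu)\le\theta_m+2u$. For $\theta_m\le\theta<\theta_{m+1}$ and label $\ell$, we have $g\in Y(\theta,\nu)$ exactly when $\theta\ge b_{m,g,\ell}(\nu)$. This gives property 1, and property 2 is immediate.

If $b_{m,g,\ell}(\nu)$ is within $\rho$ of a fixed point $z$, then $\theta_m$ is within $3\rho/2$ of $z-d_{g,\ell}(z,\nu)$. This last number does not depend on $\xi$, which gives property 3. □

## 6 Proof of Theorem 3.3

### 6.1 The construction

Let $L$ be a sufficiently large integer, depending only on $\Sigma$ and $S$. Constants in $O(\cdot)$ will not depend on $L$. Put

$$\Lambda=L^3,\qquad J=\lfloor\log_\Lambda N\rfloor,\qquad \rho_j=\Lambda^{J-j}.$$

We may assume that $J\ge2$, since bounded values of $N$ can be absorbed into $C$.

Start with $\psi_0(\theta,\mu)=\tau(\mathrm{supp}\,\mu)$. At **stage** $j=1,\dots,J-1$, choose an integer $u\in[L\rho_j,L^2\rho_j]$ with probability proportional to $1/u$, and then choose $\xi$ uniformly. Apply Section 5 to $\psi_{j-1}$ to obtain $\psi_j$. Finally, choose $\theta$ uniformly from $\{0,\dots,\rho_0-1\}$ and put $\varphi=\psi_{J-1}(\theta,\cdot)$.

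At each stage we write $r=(n+1)\Delta$. For large $L$ we have $L\rho_j\le u$ and $100r\le\rho_{j-1}$. Each value of $u$ has probability at most $1/(L\rho_j)$. Any interval whose end points have ratio $O(1)$ contains $u$ with probability $O(1/\log L)$.

The construction takes polynomial time. Only times of absolute value $O(N)$ and positions of norm at most $2N$ affect the required table, so there are polynomially many relevant sites. By Lemmas 3.1 and 5.2, only tests with at most $k-1$ seeds are needed to compute $Z$. There are polynomially many of these, and compatibility can be checked by exhaustive search.

Now fix a position $\mu$ of norm $N$. It suffices to show that, with probability $1-O_L(1/N)$, the rounding $\varphi$ is constant on the positions within distance $2$ of $\mu$. The theorem then follows by changing one value at a time.

### 6.2 Active walls

A **truncation** of $\mu$ is a non-zero position obtained by setting all entries below some threshold to zero. There are at most $|D|$ truncations.

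Call stage $j$ **quiet** if $1\le j\le J-2$ and no entry of $\mu$ lies in $(\rho_{j+2},\rho_{j-1}]$. The other stages, and the initial index $0$, are **critical**. At most $3|D|+1$ of the stages $1,\dots,J-1$ are critical.

At a quiet stage, $\nu$ denotes the truncation that keeps the entries larger than $\rho_{j-1}$. It is non-zero because $N\ge\rho_0$, and it satisfies $\|\mu-\nu\|\le\rho_{j+1}$. It is the same for consecutive quiet stages.

Let $H_j$ be the union, over all truncations, of the sets given by Lemma 5.6 at stage $j$. Choose $K=O(1)$ such that any interval of length $2u$ contains at most $K$ of its points. Define $B_0=\frac{\rho_0}4\mathbb Z$ and

$$B_j=H_j\cup\bigcup_{i=1}^n(B_{j-1}-i\Delta),$$

adding also the grid $\frac{\rho_j}4\mathbb Z$ if $j$ is critical. By induction and Lemma 5.6,

$$\psi_j\text{ is $\rho_j$-regular at every truncation, with walls }B_j. \tag{2}$$

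Most of these walls have no effect. We select a set of **active** walls $A_j\subseteq B_j$, starting from $A_0=B_0$. The members of $A_j$ are the **children** of the members of $A_{j-1}$, defined as follows.

*At a critical stage*, the children of $b$ are all the points of $B_j$ within $\rho_{j-1}/2$ of $b$.

*At a quiet stage*, divide $A_{j-1}$ into **clusters** by linking points at distance at most $10r$. A cluster is **calm** if its diameter is at most $u$, and **wild** otherwise. For a calm cluster, let $p$ and $q$ be the values of $\psi_{j-1}(\cdot,\nu)$ at distance about $r$ before and after it. The children of a point $b$ are given by this table.

| Cluster containing $b$ | Children of $b$ |
|---|---|
| calm, $p=q$ | none |
| calm, $(p,q)\in\mathcal E$ with front $i$ | $b-i\Delta$ |
| any other calm cluster | $b-i\Delta$ for all $i$ |
| wild | $b-i\Delta$ for all $i$, and the points of $H_j$ within $3r$ of $b$ |

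At a quiet stage, children arising from different clusters are more than $4r$ apart.

**Lemma 6.1.** *The following statements hold for every $j$.*

1. *If $j$ is quiet, then $\psi_j$ is $\rho_j$-regular at $\nu$ with walls $A_j$.*
2. *If $j$ is critical, then $\psi_j$ is $\rho_j$-regular, with walls $A_j$, at every truncation within distance $\rho_j$ of $\mu$. Moreover, whenever $\mathrm{dist}(\theta,A_j)\ge\rho_j/4$, it is constant on the whole ball of radius $2\rho_j$ about $(\theta,\mu)$.*

*Proof.* We use induction on $j$. The case $j=0$ is immediate.

*Suppose that $j$ is critical.* If $\mathrm{dist}(\theta,A_{j-1})<\rho_{j-1}/4$, then every point of $B_j$ within $\rho_j$ of $\theta$ is active. Regularity at $\theta$ follows from (2), and the grid ensures that $\mathrm{dist}(\theta,A_j)<\rho_j/4$.

Now assume that $\mathrm{dist}(\theta,A_{j-1})\ge\rho_{j-1}/4$. Put $U=D$ if $j-1$ is critical. If $j-1$ is quiet, let $U$ be the support of its truncation $\nu$. In either case $\mu(D\setminus U)\le\rho_j$. By induction, $\psi_{j-1}$ has a constant value $c$ on the points $(\theta',\sigma)$ within $\rho_{j-1}/8$ of $(\theta,\mu)$ with $\mathrm{supp}\,\sigma\subseteq U$. (In the quiet case these positions have support exactly $U$.)

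Consider any site whose time and position are within $2\rho_j+2u$ of $(\theta,\mu)$. Its position has at most $3u$ values outside $U$, so the site is sheltered with value $c$. By Lemma 5.4, $\psi_j=c$ on the ball of radius $2\rho_j$ about $(\theta,\mu)$. This proves both assertions at $\theta$.

*Suppose that $j$ is quiet.* By induction, $\psi_{j-1}$ is $\rho_{j-1}$-regular at $\nu$ with walls $A_{j-1}$. Let $(\theta',\nu')$ be at distance less than $\min(\rho_j,\mathrm{dist}(\theta,A_j))$ from $(\theta,\nu)$, with $\mathrm{supp}\,\nu'=\mathrm{supp}\,\nu$. At most one cluster is within $2r$ of $\theta$.

If that cluster is wild, then all its shifts are active, so the two points have the same label. The points of $H_j$ within $\rho_j$ of $\theta$ are also active, so Lemma 5.6 gives the result.

Otherwise, all but at most one index $i$ satisfy $\mathrm{dist}(\theta+i\Delta,A_{j-1})\ge\Delta/3$. Note that $\rho_j+2u+3ku<\Delta/3$, and that the non-zero entries of $\nu$ exceed $\rho_{j-1}$. By regularity, every site that Lemma 5.4 considers for $(\theta',\nu')$ is anchored. Hence

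$$\psi_j(\theta',\nu')=S\big(\ell(\theta',\nu')\big), \tag{3}$$

and likewise at $(\theta,\nu)$. The two labels agree except possibly at the exceptional index $i$. If there is such an index, then both labels have the form $(p^{i-1},z,q^{n-i})$.

If the shift of the cluster by $-i\Delta$ is active, then regularity shows that the two values of $z$ agree. If it is not, then either $p=q$, or $(p,q)\in\mathcal E$ and $i$ is not its front. In both cases the value of $S$ is independent of $z$, by Proposition 4.1. □

### 6.3 Counting active walls

We give each active wall a weight that bounds its expected number of descendants, up to a constant factor. Nearby active walls contribute to the weight because they can cause branching later. Nearby inactive walls contribute because they may become active at the next critical stage.

For $b\in A_j$ and $t\ge j$, put

$$a(b)=|A_j\cap[b-\rho_j,b+\rho_j]|,\qquad m_t(b)=|B_j\cap[b-\rho_t,b+\rho_t]|.$$

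Let $j^*\ge j$ be largest such that the stages $j+1,\dots,j^*$ are all quiet. Put $\alpha=2n^2$ and $\beta=(2\alpha)^e$, where $e$ is the number of critical stages after $j$. Thus $\beta=O(1)$. Define

$$W(b)=\sum_{t=j}^{j^*}2^{t-j^*}\beta^{m_t(b)}\ \ge1.$$

Call $b$ **tight** if no point of $A_j$ has distance from $b$ in $(\rho_{j+1},\rho_j]$. A tight point is **unsettled** if $j$ is critical, or if $j$ is quiet and the values of $\psi_j(\cdot,\nu)$ at the times $\lfloor b-\rho_j/2\rfloor$ and $\lfloor b+\rho_j/2\rfloor$ form a proper pair outside $\mathcal E$. The **weight** of $b$ is

$$w(b)=\begin{cases}n\,\alpha^{a(b)}W(b)&\text{if $b$ is unsettled,}\\ \alpha^{a(b)}W(b)&\text{otherwise.}\end{cases}$$

In the next two lemmas we fix the outcome of stages $1,\dots,j$ and a point $b\in A_j$, and we write $m=m_j(b)$. The parameters $u,\Delta,r$ are those of stage $j+1$. Since $\Delta>2\rho_{j+1}$, an interval of radius $\rho_{j+1}$ contains at most one shift of any given point of $B_j$.

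**Lemma 6.2.** *If stage $j+1$ is critical, then the children of $b$ have total weight $O(\Lambda)\,w(b)$.*

*Proof.* Here $j^*=j$, so $w(b)\ge\beta^m$. There are at most $nm+O(\Lambda)$ children. Each has at most $m+K+9$ points of $B_{j+1}$ within distance $\rho_{j+1}$. The new value of $\beta$ is $\beta/(2\alpha)$, so each child has weight at most $2n(\beta/2)^{m+K+9}$. The bound follows. □

**Lemma 6.3.** *If stage $j+1$ is quiet and $L$ is sufficiently large, then the expected total weight of the children of $b$ is at most $w(b)$.*

*Proof.* The values of $j^*$ and $\beta$ do not change at this stage. Let $V=2^{j-j^*}\beta^m$ be the first term of $W(b)$. For $j<t\le j^*$ put $\pi_t=\rho_t/(L\rho_{j+1})$, so that $\sum_t2^{t-j}\pi_t=O(1/L)$.

We use the following consequence of convexity. If $X$ counts how many of $M$ events occur, and each has probability at most $\pi$, then

$$\mathbb E[\beta^X-1]\le\pi\beta^M. \tag{4}$$

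We first bound the factor $W$. For $i=1,\dots,n$, we claim that

$$W(b-i\Delta)\le W(b)-V+X_i,\qquad X_i\ge0,\quad\mathbb E X_i=O(V/L), \tag{5}$$

where the left-hand side is computed at stage $j+1$. To see this, consider the points of $B_{j+1}$ within $\rho_t$ of $b-i\Delta$. They are of three kinds.

- There are $m_t(b)$ points of $B_j$ shifted by $-i\Delta$.
- Each of the other $m-m_t(b)$ points $c\in B_j$ within $\rho_j$ of $b$ may contribute one shift. This requires $|c-b-h\Delta|\le\rho_t$ for some $0<|h|<n$, which has probability $O(\pi_t)$ over the choice of $u$.
- There are at most $K$ points of $H_{j+1}$. By Lemma 5.6, there are none except with probability $O(\pi_t)$.

By (4), the quantity $\beta^{m_t(b-i\Delta)}$ exceeds $\beta^{m_t(b)}$ by at most a non-negative random variable with expectation $O(\pi_t)\beta^m$. Multiplying by $2^{t-j^*}$ and summing over $t$ proves (5). In particular, $\mathbb E\,W(b-i\Delta)\le W(b)$ for large $L$.

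Next consider the $O(1)$ points $z\in H_{j+1}$ within $3r$ of $b$. Each has $m_t(z)\le K+X$, where $X$ counts the points of $B_j$ within $\rho_j$ of $b$ that have a shift within $\rho_t$ of $H_{j+1}$. Each of these $m$ points is counted with probability $O(\pi_t)$. Using (4) again, we obtain

$$\sum_zW(z)\le O(1)+X_0,\qquad X_0\ge0,\quad\mathbb EX_0=O(V/L). \tag{6}$$

*Suppose that $b$ is tight.* Then its cluster consists of the active points within $\rho_{j+1}$ of $b$, and is calm for every choice of $u$. Each child $b'=b-i\Delta$ has $a(b')=a(b)$.

No such child is unsettled. Indeed, if $b'$ is tight, then the whole cluster of $b$ lies within $\rho_{j+2}$ of $b$. By (3), the pair tested at $b'$ is then the $i$th step of $S$ on $(p,q)$. By Proposition 4.1, this step either is not proper or belongs to $\mathcal E$.

If $b$ is unsettled, it has at most $n$ children. If it is not, then $p=q$ or $(p,q)\in\mathcal E$, so it has at most one child, whose index is determined before $u$ is chosen. In both cases (5) gives the required bound.

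*Suppose that $b$ is not tight.* If its cluster is calm, then it has at most $n$ children $b'$, each with $a(b')\le a(b)-1$. By (5), this event contributes at most

$$n\cdot n\,\alpha^{a(b)-1}W(b)=w(b)/2$$

to the expectation.

If its cluster is wild, then some active point has distance from $b$ in $(u/2,11r]$. Let $\gamma$ be the largest such distance, and let $a_\gamma$ be the number of active points within $\gamma$ of $b$. Every child $b'$ satisfies $a(b')\le a_\gamma+K$.

Each possible distance $\gamma\le\rho_j$ arises in this way with probability $O(1/\log L)$, because it determines $u$ up to a constant factor. Distinct distances give distinct values $a_\gamma\le a(b)$. Summing a geometric series gives

$$\mathbb E\big[\mathbf 1_{\mathrm{wild}}\,\alpha^{a_\gamma}\big]=O(1/\log L)\,\alpha^{a(b)}.$$

By (5) and (6), the values of $W$ at the children sum to at most $O(W(b))+\sum_{i=0}^nX_i$. Hence the wild event contributes

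$$O(1/\log L+1/L)\,\alpha^{a(b)}W(b),$$

which is at most $w(b)/2$ for large $L$. □

We can now complete the proof of Theorem 3.3. A child of a point of $A_j$ lies within $\rho_j/2$ of its parent. Hence the points of $A_{J-1}$ within $\Lambda$ of $[0,\rho_0]$ descend from a fixed set of $O(1)$ points of $A_0$, each of weight $O(1)$. All weights are at least $1$. By Lemmas 6.2 and 6.3, the expected number of these points of $A_{J-1}$ is at most $O(\Lambda)^{3|D|+1}$.

Stage $J-1$ is critical, and $\rho_{J-1}=\Lambda$. By Lemma 6.1, $\varphi$ is constant within distance $2$ of $\mu$ unless $\theta$ is within $\Lambda/4$ of one of these points. This has probability at most $O(\Lambda)^{3|D|+2}/\rho_0$. Since $N<\Lambda\rho_0$, and $\Lambda$ is a constant, the theorem follows. □

## 7 Classification for Languages of Width One

The **basic linear programming relaxation** of an instance of $\mathrm{MinCSP}(\Sigma)$ assigns a probability distribution on $D$ to each variable, and a distribution on tuples, with matching marginals, to each constraint. It minimises $\sum_c\varepsilon_c$, where $\varepsilon_c$ is the probability of the tuples that violate the constraint $c$. We write $\mathrm{LP}$ for its optimum, which is at most the true optimum $\mathrm{OPT}$. The use of stable polymorphisms to round this relaxation follows [7].

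**Proposition 7.1.** *Let $\Sigma$ be a core of non-empty relations that has width one and a near-unanimity polymorphism. Then there is a constant $C_1$ such that $\mathrm{OPT}\le C_1\,\mathrm{LP}$ for every instance of $\mathrm{MinCSP}(\Sigma)$. Moreover, an assignment violating at most $C_1\,\mathrm{OPT}$ constraints in expectation can be found in randomised polynomial time.*

*Proof.* Let the instance have $m$ constraints, and take an optimal solution of the relaxation. For each variable $v$, multiply its distribution by $N$ and round it to a position $\mu_v$ of norm $N$, moving it by at most $|D|$. Assign $\varphi(\mu_v)$ to $v$, where $\varphi$ is given by Theorem 3.3.

Consider a constraint $c$ with relation $R$. Multiply its distribution by $N$, discard the tuples outside $R$, round down, and restore the norm to $N$ by adding copies of a fixed tuple of $R$. The resulting marginals fit $R$, and are within $O(N\varepsilon_c+1)$ of the corresponding positions $\mu_v$. Hence $c$ is violated with probability at most $C_0(\varepsilon_c+1/N)$, for a constant $C_0$.

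The expected number of violated constraints is therefore at most $C_0(\mathrm{LP}+m/N)$. Letting $N\to\infty$ proves the first statement. For the second, a satisfiable instance can be solved using arc consistency and $\tau$. Otherwise $\mathrm{OPT}\ge1$, and we take $N=m$. Thus $C_1=2C_0$ suffices. □

*Proof of Theorem 2.5.* Take a feasible instance with $m$ constraints. Replace each constraint using $\varrho$ by more than $2C_1m$ copies of $\mathrm{Feas}(\varrho)$, and one copy of $\mathrm{Zero}(\varrho)$ if that relation is non-empty. The resulting instance of $\mathrm{MinCSP}(\Gamma^\circ)$ has optimum at most $m$.

Apply Proposition 7.1 to the core of $\Gamma^\circ$. With probability at least $1/2$, the assignment found violates at most $2C_1$ times the optimal number of constraints. It then satisfies every $\mathrm{Feas}$ constraint, and so is feasible. The cost of a feasible assignment is within a constant factor of the number of constraints on which it is non-zero. This number is the number of violated $\mathrm{Zero}$ constraints plus a term independent of the assignment. The theorem follows. □

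To obtain the classification we use the following hardness result.

**Theorem 7.2** (Dalmau, Krokhin and Manokaran [7])**.** *If $\Sigma$ is a core that contains equality and has no near-unanimity polymorphism, then it is NP-hard to approximate $\mathrm{MinCSP}(\Sigma)$ within any constant factor.*

**Corollary 7.3.** *Let $\Gamma$ be a finite-valued language containing $\varrho_=$, such that $\Gamma^\circ$ has width one.*

1. *If the core of $\Gamma^\circ$ has a near-unanimity polymorphism, then $\Gamma$ is constant-factor approximable.*
2. *Otherwise, it is NP-hard to approximate $\mathrm{VCSP}(\Gamma)$ within any constant factor.*

*Proof.* The first statement is Theorem 2.5. For the second, the relations $\mathrm{Feas}(\varrho)$ impose no restriction, and replacing each $\mathrm{Zero}(\varrho)$ by $\varrho$ changes all costs by at most a constant factor. The core of $\Gamma^\circ$ contains equality, so Theorem 7.2 applies. □

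## 8 Conclusions

We have shown that width one and near-unanimity together give stable symmetric polymorphisms of all arities that can be sampled efficiently. Consequently every valued constraint language with these two properties has a constant-factor approximation algorithm, even in the presence of hard constraints. Among finite-valued languages of width one containing the Min-Cut function, near-unanimity is exactly the boundary.

One case separates this from a classification of all finite-valued languages containing the Min-Cut function. Under the Unique Games Conjecture, a constant-factor approximable core must have symmetric polymorphisms of every arity [10, 7], as well as a near-unanimity polymorphism. Having symmetric polymorphisms of every arity is strictly weaker than having width one, and a constant-factor approximable language without width one is given in [7]. Our theorem does not cover such languages.

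The proof of Theorem 3.3 uses width one only to select a value from a set, in the definitions of $\psi_0$ and $\psi'$. We conjecture that symmetric polymorphisms of every arity are enough to replace this selection. If so, the two known necessary conditions would also be sufficient.
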